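# Vortex–antivortex solutions of the self-dual Ginzburg–Landau equations on closed surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove three existence theorems for nonminimal solutions of the critically coupled Ginzburg–Landau equations on a closed surface. The first bounds their number below by an explicit quantity, growing linearly in the coupling τ, for every genus, metric and degree. The second constructs solutions with prescribed numbers of vortices and antivortices, in an asymptotically optimal range. The third gives at least exp(τ^{1/9}) solutions for all large τ, for an open dense set of metrics containing all hyperbolic metrics.

## 1. Introduction

Let $(\Sigma,g)$ be a closed connected oriented surface with a Hermitian line bundle of degree $d$. For $\tau>0$, consider

$$\mathcal E_\tau(\nabla,\phi)=\int_\Sigma |F_\nabla|^2+|\nabla\phi|^2+\tfrac14(\tau-|\phi|^2)^2 .$$

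Put $V=\tau\operatorname{Area}(\Sigma,g)$, $B=i*F_\nabla$ and $B^\pm=\max(\pm B,0)$.

A *solution* is a critical point of $\mathcal E_\tau$. It is a *normal phase* solution if $\phi\equiv0$, and *irreducible* otherwise. Irreducible solutions exist only if $V>4\pi|d|$ [N], and then the minimizers are the vortices [Br]. We call a solution *nonminimal* if it is irreducible and not a minimizer. Let $\mathcal N(\tau,d)\le\infty$ be the number of gauge classes of nonminimal solutions.

### Previous results

On the plane every finite-energy solution is a vortex or an antivortex [T]. On closed manifolds, Pigati and Stern [PS] constructed nonminimal solutions on the trivial bundle. Nagy and Oliveira [NO2] constructed solutions bifurcating from the normal phase when $b_1=0$. The strongest multiplicity result on surfaces that I know of is the following.

> **Theorem (Nagy–Oliveira [NO1]).** If $d\ge\operatorname{genus}(\Sigma)$, then for each $k$ there is $\tau_k$ such that, for generic $\tau>\tau_k$, there are at least $k$ nonminimal solutions.

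They also proved that nonminimal solutions are unstable, extending work of Cheng [C].

### New results

**Theorem A.** For every $(\Sigma,g)$, $d$ and $\tau$ with $V>4\pi|d|$,

$$\mathcal N(\tau,d)\ \ge\ 2\left\lfloor\frac{(V-4\pi|d|)^2}{16\pi V}\right\rfloor .$$

In particular, $\mathcal N(\tau,d)\ge k$ whenever $V\ge8\pi(|d|+k+1)$.

This removes both the degree and the genericity hypotheses of [NO1]. The threshold is explicit and depends on the surface only through its area.

**Theorem B.** There are $C$ and $\tau_0$, depending only on $(\Sigma,g)$, with the following property. Suppose that $\tau\ge\tau_0$ and that the integers $n,m\ge1$ satisfy

$$4\pi(n+m)\le V-C\sqrt\tau\log\tau .$$

Then there is a nonminimal solution of degree $n-m$ with

$$\Big|\int B^+-2\pi n\Big|+\Big|\int B^--2\pi m\Big|\le\frac1\tau,\qquad 0<2\pi(n+m)-\frac{\mathcal E_\tau}{\tau}\le\frac1\tau .$$

Conversely, every irreducible solution has $\mathcal E_\tau/\tau<V/2$. Hence the range of $n+m$ is asymptotically optimal.

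For fixed $d$, the critical values of $\mathcal E_\tau/(\tau V)$ therefore converge in Hausdorff distance to the whole interval $[0,\frac12]$ as $\tau\to\infty$. The normal phase value tends to $\frac14$, so about half of these solutions have more energy than the normal phase.

**Theorem C.** On every $\Sigma$ there is a $C^\infty$-open and dense set of metrics, containing all hyperbolic metrics, with the following property. For each metric in the set there are $c,\tau_0>0$ such that

$$\mathcal N(\tau,d)\ge\exp(\tau^{1/9})\qquad\text{for all }\tau\ge\tau_0\text{ and }|d|\le c\tau .$$

I do not claim that the exponent is optimal, and I do not prove Theorem C for every metric.

### Method

The product of a vortex and an antivortex has energy equal to the sum of the two energies minus an explicit positive interaction $I$. Lusternik–Schnirelmann theory then gives Theorem A. Next, a reduction that is uniform in the number of zeros turns sufficiently deep wells of $I$ into solutions. The global well gives Theorem B. Nested layers of alternating sign give the many wells needed for Theorem C.

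Several ideas come from elsewhere. Higher min–max on the gauge quotient was proposed in [PS]. Shibata [S] uses powers of the evaluation class, and products of configurations, in dimension four. Extremizing a reduced energy with many peaks is the method of [LNW]. The picture of a large vortex as an incompressible bag is due to Bolognesi [Bo]. Further credits appear where they are used.

## 2. Products of vortices, and Theorem A

Replace $g$ by $\tau g$ and write $\phi=\sqrt\tau\,u$. The area becomes $V$, and $\mathcal E_\tau=\tau E$, where

$$E(\nabla,u)=\int B^2+|\nabla u|^2+\tfrac14(1-|u|^2)^2 .$$

**Sections 2–5 use this rescaled metric.** Inner products are real, $\|\cdot\|$ is the $L^2$ norm, $|S|$ is the area of a set $S$, and $\Delta=\operatorname{div}\operatorname{grad}$. The Gauss curvature is $K$. The Euler–Lagrange equations are

$$\nabla^*\nabla u=\tfrac12(1-|u|^2)u,\qquad d^*(iF_\nabla)=\langle iu,\nabla u\rangle. \tag{2.1}$$

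We use the following standard facts [JT, Br, GP]. Every $H^1$ solution is gauge equivalent to a smooth one. In degree $n$,

$$E=2\pi n+\int 2|\bar\partial_\nabla u|^2+\big(B-\tfrac12(1-|u|^2)\big)^2. \tag{2.2}$$

For $0\le4\pi n<V$, the *vortices* are the pairs for which this integral vanishes. Their gauge classes form a compact manifold $\mathcal M_n$, which the zero divisor identifies with $\operatorname{Sym}^n\Sigma$. If $n\ge1$, they satisfy $|u|<1$. Their complex conjugates are the *antivortices*, with moduli space $\mathcal M_{-n}$.

Let $n,m\ge1$ and $z=\big((\nabla^1,u_1),(\nabla^2,u_2)\big)\in\mathcal M_n\times\mathcal M_{-m}$. Put

$$\Phi(z)=(\nabla^1\otimes\nabla^2,\ u_1u_2),\qquad a=1-|u_1|^2,\qquad b=1-|u_2|^2 .$$

Thus $0<a,b\le1$, $\int a=4\pi n$ and $\int b=4\pi m$.

**Lemma 2.1.** We have $E(\Phi(z))=2\pi(n+m)-I(z)$, where

$$I(z)=\int b|\nabla u_1|^2+a|\nabla u_2|^2+\tfrac14ab(2a+2b-ab)\ \ge\ \tfrac14\int ab(a+b)>0 .$$

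*Proof.* The forms $u_2\nabla u_1$ and $u_1\nabla u_2$ have types $(1,0)$ and $(0,1)$, so they are orthogonal. Hence

$$|\nabla(u_1u_2)|^2=(1-b)|\nabla u_1|^2+(1-a)|\nabla u_2|^2 .$$

The other two terms of the energy density add up to

$$\tfrac14(a-b)^2+\tfrac14(a+b-ab)^2=\tfrac12(a^2+b^2)-\tfrac14ab(2a+2b-ab).$$

The energy densities of the factors are $|\nabla u_1|^2+a^2/2$ and $|\nabla u_2|^2+b^2/2$. Subtracting gives the formula. ∎

**Proof of Theorem A.** By conjugation, assume $d\ge0$. Let $m=\lfloor (V-4\pi d)^2/(16\pi V)\rfloor$, which we may assume positive, and let $n=d+m$. Then $4\pi n<V$ and

$$2\pi(n+m)\le E_0:=\frac V4+\frac{4\pi^2d^2}{V}. \tag{2.3}$$

By Cauchy–Schwarz, every pair with $u\equiv0$ has $E\ge E_0$.

Fix a smooth connection $\nabla^0$. Let $X$ be the space of $H^1$ pairs $(\nabla^0-i\alpha,u)$ with $d^*\alpha=0$. The residual gauge group $\Gamma$ consists of the harmonic maps $\Sigma\to S^1$. It acts properly on $X$, and freely where $u\not\equiv0$. If $\alpha_H$ is the harmonic part of $\alpha$, then

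$$\|\dot\alpha\|_{H^1}^2+\|(\nabla^0-i\alpha_H)\dot u\|^2+\|\dot u\|^2$$

is a complete invariant metric on $X$.

A sequence of bounded energy is bounded in $H^1$ after we use $\Gamma$ to bound $\alpha_H$. On bounded sets, $dE$ is a linear isomorphism plus a compact map. So $E$ satisfies the Palais–Smale condition modulo $\Gamma$. The deformation lemma [P] therefore applies below the level $E_0$ on the Hilbert manifold $\mathcal B=\{u\not\equiv0\}/\Gamma$. Its critical points are the gauge classes of irreducible solutions.

Fix $p\in\Sigma$. Let $x\in H^2(\mathcal B;\mathbb Q)$ be the Chern class of the line bundle of which $u(p)$ is a section. On $\operatorname{Sym}^n\Sigma$, that section cuts out the divisor $p+\operatorname{Sym}^{n-1}\Sigma$, whose class $x_1$ satisfies $x_1^n\ne0$ [Ma]. Let $x_2$ be the corresponding class on $\operatorname{Sym}^m\Sigma$. Then $\Phi^*x=x_1-x_2$, so

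$$\Phi^*x^{n+m}=(-1)^m\binom{n+m}{m}x_1^nx_2^m\ne0 .$$

Define the nondecreasing sequence

$$c_j=\inf\{c:\ x^j\ne0\text{ on }\{E<c\}\}.$$

Then $c_0=2\pi d$. Lemma 2.1 and (2.3) give $c_{d+2m}\le\max E\circ\Phi<E_0$.

Suppose that $c_j=c_{j+l}=c<E_0$, with $l\ge0$. Let $U$ be an open neighbourhood of the critical set at level $c$. For small $\varepsilon$, the set $\{E<c+\varepsilon\}$ is covered by $U$ and an open set that deforms into $\{E<c-\varepsilon\}$. The class $x^j$ vanishes on the second set, so $x^l\ne0$ on $U$.

Taking $l=0$ shows that each $c_j<E_0$ is a critical value. The critical set at level $c_0$ is the $2d$-dimensional submanifold $\mathcal M_d$, and $x^{d+1}$ vanishes near it. Hence $c_{d+1}>c_0$. If $\mathcal N(\tau,d)$ is finite, then $x$ vanishes near all higher critical sets. In that case $c_{d+1}<\dots<c_{d+2m}$, which gives $2m$ nonminimal solutions. ∎

## 3. Vortices with many zeros

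From now on $\tau$ is large. Constants $c,C>0$ depend on $(\Sigma,g)$, but never on $\tau$ or on the number or position of the zeros. The rescaled surfaces have uniformly bounded geometry.

Fix $R=c\sqrt\tau$, smaller than the injectivity radius, so that the distance $\varrho$ from any point satisfies $\Delta\varrho\le2/\varrho$ for $\varrho\le R$.

Consider a vortex with nonempty zero divisor $Z$. Put $a=1-|u|^2$ and $v=-\log|u|^2\ge a$. Then

$$\Delta v=1-e^{-v}-4\pi\delta_Z. \tag{3.1}$$

Its *core* is $\mathcal K=\{a\ge\tau^{-2}\}$. Everything in this section applies equally to antivortices.

**Lemma 3.1.** We have $|\nabla u|+|da|\le Ca$. In particular, $\log a$ is $C$-Lipschitz.

*Proof.* We have $|B|\le\frac12$, $|u|\le1$ and $\bar\partial_\nabla u=0$. Elliptic estimates in a local Coulomb gauge give $|\nabla u|\le C$, which suffices where $a\ge\frac14$.

If $a(x)<\frac14$, then $a\le\frac12$ on a ball of fixed radius about $x$. There $v>0$ solves $\Delta v=qv$ with $0\le q\le1$. Harnack's inequality and the gradient estimate give $|dv|\le Cv\le Ca$ at $x$. Finally, $|\nabla u|^2=\frac12|u|^2|dv|^2$ and $|da|\le2|\nabla u|$. ∎

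If $v\le M$ on the ball of radius $\rho\le R$ about $x$, then

$$v(x)\le M\frac{k\rho}{\sinh k\rho},\qquad k=(1+M)^{-1/2}. \tag{3.2}$$

Indeed, $\Delta v\ge k^2v$ on the ball, whereas $f=\sinh(k\varrho)/(k\varrho)$ satisfies $\Delta f\le k^2f$.

**Lemma 3.2.** Let $\mathcal K_+$ and $\mathcal K_-$ be the cores of the two factors of $z$, and let $0\le s\le R/2$.

1. If $\operatorname{dist}(\mathcal K_+,\mathcal K_-)\ge s$, then $I(z)\le\tau^2e^{-s}$.
2. If $\operatorname{dist}(\mathcal K_+,\mathcal K_-)\le s$, then $I(z)\ge\tau^{-7}e^{-s}$.

*Proof.* Off the core, $v\le2\tau^{-2}$. So (3.2) gives

$$a(x)\le\exp\big(-\min\{\operatorname{dist}(x,\mathcal K_+),R\}\big),$$

and likewise for $b$. Lemma 3.1 gives $I\le C\int ab$. This proves (1).

For (2), choose $x\in\mathcal K_+$ and $y\in\mathcal K_-$ at distance at most $s$. Let $\varrho$ be the distance from $y$. By (3.1), $\Delta b\le b$. The function $f=e^{-\varrho}/\varrho-e^{-R}/R$ satisfies $\Delta f\ge f$ for $1\le\varrho\le R$. By Lemma 3.1, $b\ge c\tau^{-2}$ for $\varrho\le1$. The maximum principle gives

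$$b\ge c\tau^{-2}e^{-\varrho}/(1+\varrho)\qquad(\varrho\le R/2).$$

Now integrate $a^2b/4$ over the unit ball about $x$, using Lemma 3.1. ∎

**Lemma 3.3.** Let $U$ be a smooth domain containing $n'$ zeros, counted with multiplicity. Suppose that $\partial U$ has length at most $\tau$ and that $a\le\tau^{-2}$ on $\partial U$. Then

$$\Big|\int_Ua-4\pi n'\Big|\le C/\tau,\qquad |\mathcal K\cap U|\ge4\pi n'-1 .$$

*Proof.* Integrate (3.1) over $U$, using $|dv|\le C\tau^{-2}$ on $\partial U$. Then use $a\le1$ on the core and $a<\tau^{-2}$ off it. ∎

The next lemma is a converse: any set can be filled with zeros at density almost $1/4\pi$. The proof uses the atomization technique from the approximation of subharmonic functions [Yu].

**Lemma 3.4.** Let $S_j$ be compact sets at mutual distance at least $50$. Let $n_j\ge1$ be integers with $4\pi n_j\le|S_j|-1$. Then there are effective divisors $Z_j$ of degree $n_j$, supported within distance $C$ of $S_j$, such that the vortex with divisor $Z=\sum Z_j$ has its core within distance $C\log\tau$ of $\bigcup S_j$.

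*Proof.* Let $\mu_0=(1-1/V)\,\mathrm{vol}$. Partition $\Sigma$ into the Voronoi cells of a maximal $6$-separated set. Each cell has diameter at most $12$ and $\mu_0$-mass greater than $4\pi$.

For each $j$, select the cells meeting $S_j$ together with their neighbours. The selections for different $j$ are disjoint. In each component of the adjacency graph of the selected cells, choose a spanning tree. Root it at a cell missing $S_j$. If there is no such cell, the component consists of all cells of $\Sigma$, and we choose any root.

Work from the leaves towards the root. At each cell, add its measure to the remainders received from its children. Split the sum into measures of mass $4\pi$ and a remainder of mass less than $4\pi$, supported in the cell itself. Pass the remainder to the parent.

Only remainders at roots are lost. Since $\mu_0(S_j)\ge4\pi n_j$, we obtain at least $n_j$ pieces. This also holds in the exceptional case, where there are $\lfloor(V-1)/4\pi\rfloor$ pieces. Keep $n_j$ of them.

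Altogether we have measures $\mu_i$ of mass $4\pi$, with supports of bounded diameter and with $\sum\mu_i\le\mu_0$. Let $p_i$ be the barycentre of $\mu_i$ in normal coordinates centred in its support. These points form the divisors $Z_j$. A ball of radius $\rho\ge1$ contains at most $C\rho^2$ of them.

Let $\mathcal G$ be the mean-zero Green function of $-\Delta$. Rescaling the standard estimates on $(\Sigma,g)$ gives, with $\varrho=\operatorname{dist}(x,y)$,

$$\mathcal G(x,y)=-\tfrac1{2\pi}\log(\varrho/\sqrt\tau)+O(1),\qquad|\nabla_y^l\mathcal G|\le C\varrho^{-l}\quad(l=1,2).$$

Put

$$\Psi(x)=\sum_i\int\big(\mathcal G(x,p_i)-\mathcal G(x,y)\big)\,d\mu_i(y).$$

Then $\Delta\Psi=\sum\mu_i-4\pi\delta_Z$. When $\operatorname{dist}(x,p_i)\ge C$, the $i$th term is $O(\operatorname{dist}(x,p_i)^{-2})$, because the linear Taylor term integrates to zero. Otherwise it is $-2\log\operatorname{dist}(x,p_i)+O(1)$.

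Summing, we find $M=C\log\tau\ge\log V$ such that $\Psi\ge-M$ everywhere and $\Psi\le M$ at distance at least $1$ from $Z$. The function $\bar v=\Psi+2M$ satisfies $1-e^{-\bar v}\ge1-1/V$. Hence

$$\Delta(v-\bar v)\ge e^{-\bar v}-e^{-v}.$$

Testing with $(v-\bar v)^+$ gives $v\le\bar v$. Thus $v\le3M$ at distance at least $1$ from $Z$.

By (3.2) with $\rho=\log\tau$, we get $v\le1$ at distance at least $1+\log\tau$. A second application, with $\rho=10\log\tau$, gives $v<\tau^{-2}$ at distance at least $1+11\log\tau$. ∎

## 4. From wells of the interaction to solutions

**Proposition 4.1.** There is $A>0$ such that the following holds for large $\tau$. Let $n,m\ge1$ with $4\pi(n+m)\le V-1$. Let $\mathcal O\subset\mathcal M_n\times\mathcal M_{-m}$ be open. Suppose that $z_0\in\mathcal O$ satisfies

$$I(z_0)\le\tau^{-A},\qquad I>3I(z_0)\ \text{ on }\partial\mathcal O .$$

Then there are $z\in\mathcal O$, with associated functions $a,b$, and a nonminimal solution of degree $n-m$ such that

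$$0<2\pi(n+m)-E\le\tau^{-1},\qquad\|2B^+-a\|_{L^1}+\|2B^--b\|_{L^1}\le\tau^{-1}. \tag{4.1}$$

### 4.1 The Hessian

Let $(\nabla,u)$ be a vortex, an antivortex, or a product $\Phi(z)$. For $\xi=(\alpha,\psi)$, write $(\nabla,u)+\xi=(\nabla-i\alpha,u+\psi)$. Define

$$G\xi=d^*\alpha+\langle iu,\psi\rangle,\qquad\|\xi\|_1^2=\|d\alpha\|^2+\|d^*\alpha\|^2+\|\nabla\psi\|^2+\|\xi\|^2 .$$

The Bochner formula and the Kato and Sobolev inequalities give $\|\xi\|_{L^4}\le C\|\xi\|_1$. Expanding and integrating by parts,

$$E((\nabla,u)+\xi)+\|G\xi\|^2=E(\nabla,u)+dE(\xi)+Q(\xi)+\mathcal R(\xi),$$

where

$$Q(\xi)=\|\xi\|_1^2-\int\Big[(1-|u|^2)\big(|\alpha|^2+\tfrac32|\psi|^2\big)+4\langle\nabla u,i\alpha\psi\rangle\Big] \tag{4.2}$$

and

$$\mathcal R(\xi)=\int-2\langle\nabla\psi-i\alpha u,i\alpha\psi\rangle+\langle u,\psi\rangle|\psi|^2+|\alpha|^2|\psi|^2+\tfrac14|\psi|^4 .$$

In particular,

$$|D^2\mathcal R(\xi)(\zeta,\zeta)|\le C\|\xi\|_1\|\zeta\|_1^2\qquad(\|\xi\|_1\le1). \tag{4.3}$$

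The hypothesis $4\pi(n+m)\le V-1$ gives $\int|u|^2\ge1$ for each of $u=u_1,u_2,u_1u_2$. If a function $f$ has mean $f_0$, then $|f_0|\le\|uf\|+\|f-f_0\|$. Also $\|f-f_0\|^2\le C\tau\|df\|^2$, by the Poincaré inequality. Hence

$$\|df\|^2+\|uf\|^2\ge c\tau^{-2}\|f\|_{H^1}^2. \tag{4.4}$$

At a vortex, put $\beta=-i\sqrt2\,\alpha^{0,1}$, so that $|\beta|=|\alpha|$, and define

$$L\xi=\big(-\sqrt2\,\bar\partial^*\beta+\bar u\psi,\ \ \sqrt2\,\bar\partial_\nabla\psi+u\beta\big).$$

The first component has real part $*d\alpha+\langle u,\psi\rangle$ and imaginary part $G\xi$. By (2.2), $Q(\xi)=\|L\xi\|^2$. At an antivortex, define $L$ by conjugation.

**Lemma 4.2.** There is $\kappa\in(0,1)$ such that, at any vortex with $\int|u|^2\geq1$,

$$\|L^*\zeta\|\ge c\tau^{-1}\|\zeta\|, \tag{4.5}$$

$$\|\xi\|_{L^2(\{a\le s\})}\le C\|L\xi\|+Cs^\kappa\|\xi\|\qquad(0<s\le1). \tag{4.6}$$

*Proof.* We have

$$L^*(f,\omega)=\big(-\sqrt2\,\bar\partial f+\bar u\omega,\ \ uf+\sqrt2\,\bar\partial_\nabla^*\omega\big).$$

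The cross terms in its squared norm cancel, since $\bar\partial_\nabla u=0$. The Weitzenböck formula then gives

$$\|L^*(f,\omega)\|^2=\|df\|^2+\|uf\|^2+\|\nabla\omega\|^2+\int(B+K+|u|^2)|\omega|^2 .$$

Here $B+|u|^2\ge\frac12$ and $K=O(1/\tau)$. So (4.5) follows from (4.4).

By (4.2) and Lemma 3.1, there is $a_0>0$ such that $\|\xi\|\le2\|L\xi\|$ whenever $\xi$ is supported in $\{a\le a_0\}$. Apply this to $\chi\xi$, where

$$\chi=\big(\min\{1,(s/a)^\kappa\}-(s/a_0)^\kappa\big)^+ .$$

Lemma 3.1 gives $|d\chi|\le C\kappa(\chi+(s/a_0)^\kappa)$. Therefore

$$\|\chi\xi\|\le2\|L\xi\|+C\kappa\|\chi\xi\|+Cs^\kappa\|\xi\| .$$

Choose $\kappa$ small enough to absorb the middle term. Since $\chi+(s/a_0)^\kappa\ge1$ on $\{a\le s\}$, we obtain (4.6). ∎

By (4.5), the elliptic operator $L$ is onto, and $\|L\xi\|\ge c\tau^{-1}\|\xi\|$ on $(\ker L)^\perp$. By the implicit function theorem, the nearby vortices in the slice $G\xi=0$ form a chart of the moduli space, with tangent space $\ker L$. For $k\in\ker L$, (4.2) gives $\|k\|_1\le C\|k\|$.

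### 4.2 Proof of Proposition 4.1

Put $\sigma=\tau^{-20/\kappa}$ and $A=1+60/\kappa$. We work on the open set $\{I<4\tau^{-A}\}$. If $a$ and $b$ both exceeded $\sigma$ at some point, Lemmas 2.1 and 3.1 would give $I\ge c\sigma^3$. Hence

$$\min(a,b)\le\sigma\quad\text{everywhere}. \tag{4.7}$$

Let $L_1,L_2$ be the operators of the two factors. From now on $Q$ and $G$ refer to $\Phi(z)=(\nabla,u)$. For $k=(k_1,k_2)$ with $k_j=(\alpha_j,\psi_j)\in\ker L_j$, the derivative of $\Phi$ is

$$Pk=(\alpha_1+\alpha_2,\ \psi_1u_2+u_1\psi_2).$$

By (4.6), $k_1$ is concentrated on $\{a>\sqrt\sigma\}$ and $k_2$ on $\{b>\sqrt\sigma\}$, up to $L^2$ errors $C\tau^{-10}\|k_j\|$. These two sets are disjoint by (4.7). Also $GPk=-b\langle iu_1,\psi_1\rangle-a\langle iu_2,\psi_2\rangle$. It follows that

$$\tfrac12\|k\|^2\le\|Pk\|^2\le2\|k\|^2,\qquad\|GPk\|\le C\tau^{-10}\|k\|. \tag{4.8}$$

Let $H_z$ be the space of $H^1$ fields that are $L^2$-orthogonal to every $Pk$.

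**Step 1: $Q(\xi)\ge c\tau^{-2}\|\xi\|_1^2$ on $H_z$.**

Let $\vartheta$ equal $0$ where $a\le\sigma$, equal $\pi/2$ where $a\ge\sqrt\sigma$, and be affine in $\log a$ in between. Then $|d\vartheta|\le C/\log\tau$. Put $\chi_1=\sin\vartheta$ and $\chi_2=\cos\vartheta$. We have $b\le\sigma$ on the support of $\chi_1$, and $a\le\sqrt\sigma$ on the support of $\chi_2$.

On the support of $\chi_1$, identify the first bundle with the product bundle using the unit section $u_2/|u_2|$. On the support of $\chi_2$, identify the second bundle with the product using $u_1/|u_1|$. By Lemma 3.1, these unit sections have covariant derivative $O(\sqrt\sigma)$ there.

Let $\xi_j$ be $\chi_j\xi$, viewed on the $j$th bundle. Formula (4.2) gives

$$Q(\chi_j\xi)=\|L_j\xi_j\|^2+O(\tau^{-10})\|\xi\|_1^2,$$

as well as the localization identity

$$Q(\xi)=Q(\chi_1\xi)+Q(\chi_2\xi)-\int|d\vartheta|^2\big(|\xi_1|^2+|\xi_2|^2\big).$$

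Both $a$ and $b$ are at most $\sqrt\sigma$ where $d\vartheta\ne0$. Estimating the last integral by (4.6), we get

$$Q(\xi)\ge\tfrac12\sum_j\|L_j\xi_j\|^2-C\tau^{-10}\|\xi\|_1^2 .$$

Under the same identifications, the concentration of $k_j$ gives $\|Pk_j-\chi_jk_j\|\le C\tau^{-10}\|k_j\|$. So for $\xi\in H_z$, the projection of $\xi_j$ to $\ker L_j$ has norm at most $C\tau^{-10}\|\xi\|$. Consequently

$$Q(\xi)\ge c\tau^{-2}\|\xi\|^2-C\tau^{-10}\|\xi\|_1^2 .$$

Combining this with $Q(\xi)\ge\|\xi\|_1^2-C\|\xi\|^2$ proves the claim.

**Step 2: the reduced energy.**

The errors of $\Phi(z)$ in the two equations (2.1) are

$$\tfrac12ab\,u-2\operatorname{tr}(\nabla u_1\otimes\nabla u_2)\qquad\text{and}\qquad b\langle iu_1,\nabla u_1\rangle+a\langle iu_2,\nabla u_2\rangle .$$

Both are $O(ab)$. By (4.7) and Lemma 2.1, $\|ab\|^2\le4\sigma I$. Thus $|dE(\xi)|\le C\sqrt{\sigma I}\,\|\xi\|$ at $\Phi(z)$.

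Put $E_z(\xi)=E(\Phi(z)+\xi)+\|G\xi\|^2$. By Step 1 and (4.3), its Hessian is at least $c\tau^{-2}\|\cdot\|_1^2$ on the ball $\|\xi\|_1\le\tau^{-3}$ of $H_z$. It therefore has a unique minimizer $\xi_z$ in that ball, and

$$\|\xi_z\|_1\le C\tau^2\sqrt{\sigma I}\le\tau^{-8},\qquad0\le E_z(0)-E_z(\xi_z)\le C\tau^2\sigma I\le I .$$

The minimizer is interior and nondegenerate, so it depends smoothly on $z$ in the charts above. The function $J(z)=2\pi(n+m)-E_z(\xi_z)$ is gauge invariant and satisfies

$$I\le J\le2I .$$

Minimize $J$ on the compact set $\overline{\mathcal O}\cap\{I\le3I(z_0)\}$. At a minimizer $z$ we have $I(z)\le J(z)\le J(z_0)\le2I(z_0)$. Hence $z\in\mathcal O$, and $z$ is a local minimum of $J$.

**Step 3: $\Phi(z)+\xi_z$ is a solution.**

Write $\xi=\xi_z=(\alpha,\psi)$. By the Lagrange multiplier rule, there is $k\in\ker L_1\oplus\ker L_2$ with

$$dE_z(\xi)[\zeta]=\langle Pk,\zeta\rangle\quad\text{for all }\zeta\in H^1. \tag{4.9}$$

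By (4.4) and the smallness of $\xi$, there is a real $f\in H^2$ with

$$(-\Delta+|u|^2+\langle u,\psi\rangle)f=G\xi,\qquad\|f\|_{H^1}\le C\tau^2\|G\xi\| .$$

The field $\zeta=(df,if(u+\psi))$ is tangent to the gauge orbit of $\Phi(z)+\xi$, and $G\zeta=G\xi$. So (4.9) gives $2\|G\xi\|^2=\langle Pk,\zeta\rangle$. Hence

$$\|G\xi\|\le C\tau^2\|k\|. \tag{4.10}$$

Take a path $z(t)$ through $z$ with velocity $k$. Let $k_j(t)$ be the orthogonal projection of $k_j$ to $\ker L_j(t)$. At $t=0$,

$$\dot k_j=-L_j^*(L_jL_j^*)^{-1}\dot L_jk_j,\qquad|\dot L_jk_j|\le C|k_j|^2 .$$

By (4.5), $\|\dot k_j\|\le C\tau\|k\|^2$. Also $\dot Pk=(0,2\psi_1\psi_2)$ has norm at most $C\|k\|^2$. Differentiating $\langle\xi_{z(t)},P(t)k(t)\rangle=0$ therefore gives

$$|\langle\dot\xi,Pk\rangle|\le C\tau^{-7}\|k\|^2 .$$

Moreover $\|\dot G\xi\|\le C\|k\|\|\xi\|_1$. Since $z$ is critical for $J$,

$$0=\frac d{dt}E_{z(t)}(\xi_{z(t)})=\langle Pk,Pk+\dot\xi\rangle+2\langle G\xi,\dot G\xi-GPk\rangle .$$

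By (4.8) and (4.10), the right side is at least $(\frac12-C\tau^{-6})\|k\|^2$. So $k=0$, and then $G\xi=0$ by (4.10). Now (4.9) says that $\Phi(z)+\xi$ is a solution.

Its energy is $2\pi(n+m)-J(z)$, and its magnetic field is $B=\frac12(a-b)+*d\alpha$. Together with (4.7), this gives (4.1). In particular $B$ changes sign, so the solution is neither a normal phase solution nor a minimizer. ∎

## 5. Proof of Theorem B

Let $S_+$ be a closed metric ball of area $4\pi n+1$. Let $S_-$ be the set of points at distance at least $C'\log\tau$ from $S_+$. In polar coordinates, the region between them has area at most $CC'\sqrt\tau\log\tau$. So $|S_-|\ge4\pi m+1$ if the constant in the theorem is large compared with $C'$.

Lemma 3.4, applied to each set separately, gives $z_0\in\mathcal M_n\times\mathcal M_{-m}$ whose cores are at distance at least $(C'-C)\log\tau$. For large $C'$, Lemma 3.2 gives $I(z_0)\le\tau^{-A}$. Apply Proposition 4.1 with $\mathcal O=\mathcal M_n\times\mathcal M_{-m}$, which has empty boundary.

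For the converse, take any irreducible solution and put $a=1-|u|^2$. In an oriented orthonormal frame, (2.1) gives the standard identities (cf. [JT, N])

$$(-\Delta+|u|^2)(\tfrac12a\pm B)=|\nabla_1u\mp i\nabla_2u|^2 .$$

The maximum principle gives $|B|\le a/2$. Testing the first equation of (2.1) with $u$ gives $\int|\nabla u|^2=\frac12\int a(1-a)$. Hence $E\le\frac12\int a<V/2$. ∎

## 6. Stable domains

**In Sections 6 and 7, lengths and areas refer to the original metric $g$.** We write $[X]_r$ for the open $r$-neighbourhood of $X$. Domains are smooth and need not be connected.

Call a domain $\Omega$ *strictly stable* if $\partial\Omega\neq\emptyset$ has constant geodesic curvature $h$ and

$$\int_{\partial\Omega}f'^2-(h^2+K)f^2>0\qquad\text{whenever }0\ne f\in H^1(\partial\Omega),\ \int_{\partial\Omega}f=0 .$$

By the implicit function theorem, $\Omega$ then lies in a smooth family of strictly stable domains $\Omega_t$ with $|\Omega_t|=t$. It also persists under small changes of the metric. The perimeter $\Lambda(t)$ of $\Omega_t$ has derivative equal to the curvature of $\partial\Omega_t$. Call $\Omega$ *expanding* if the outward normal velocity of this family is everywhere positive.

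Call $g$ *admissible* if there are strictly stable domains $D$ and $\Omega$ such that $D$ is expanding, $\overline D\subset\Omega$, and $|\Omega|=|\Sigma|/2$.

**Lemma 6.1.** Admissible metrics form a $C^\infty$-open dense set that contains all hyperbolic metrics.

*Proof.* Openness follows from the implicit function theorem.

On a hyperbolic surface, let $\Omega$ be the interior of the union of half the pants in a geodesic pants decomposition. Since $h=0$ and $K=-1$, it is strictly stable. Its family is bounded by equidistant curves, so it is expanding. Take $D=\Omega_t$ with $t$ slightly less than $|\Omega|$.

*Small discs.* We claim that a nondegenerate local maximum $p$ of $K$ lies in arbitrarily small strictly stable expanding discs. The construction is that of Ye [Ye].

For $q$ near $p$, pull back $\rho^{-2}g$ by $x\mapsto\exp_q(\rho x)$. The result is smooth in $(q,\rho)$, including at $\rho=0$, and is Euclidean up to $O(\rho^2)$. Consider the domains $\{|x|<1+\varphi(\theta)\}$ of area $\pi$ in this metric, with $\varphi$ orthogonal to $\cos\theta$ and $\sin\theta$.

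The operator $-\partial_\theta^2-1$ is positive on Fourier modes of order at least two. So the implicit function theorem gives a unique small constrained critical point $\varphi_{q,\rho}=O(\rho^2)$ of length, with positive second variation. Its length is even in $\rho$, by the symmetry $x\mapsto-x$.

The unit disc has length $2\pi-\frac\pi3K(q)\rho^2$ and area $\pi-\frac\pi{12}K(q)\rho^2$, up to higher order terms. The critical length is therefore

$$2\pi-\tfrac\pi4K(q)\rho^2+\rho^4\mathcal S(q,\rho),$$

with $\mathcal S$ smooth. For small $\rho>0$, it has a nondegenerate local minimum in $q$ at a point $q_\rho=p+O(\rho^2)$ that is smooth in $\rho$.

Varying $q$ along the family $(q,\varphi_{q,\rho})$ gives normal variations close to the two omitted Fourier modes. So the curve at $q_\rho$ is critical for all area-preserving variations. Its second variation is positive on these two directions and on the variations of $\varphi$. The mixed terms vanish because $\varphi_{q,\rho}$ is critical for every $q$. Thus the disc is strictly stable. Its normal velocity with respect to $\rho$ is $1+O(\rho)$, so it is expanding.

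*Density.* We make three successive small changes $g\mapsto e^{2f}g$, under which $K$ becomes $e^{-2f}(K-\Delta f)$.

First, take $f=\varepsilon|x|^4$ in normal coordinates near a maximum of $K$. This produces a nondegenerate local maximum $p$. It persists, and may move slightly, under the later changes.

Second, take an isoperimetric region $\Omega$ of half the area. It exists and is smooth [Mo], with constant boundary curvature and nonnegative second variation. Let $y$ be the signed distance to $\partial\Omega$, and take $f=\varepsilon y^2$ near $\partial\Omega$. This preserves $h$ and lowers $K$ by $2\varepsilon$ along $\partial\Omega$. So $\Omega$ becomes strictly stable.

Third, if $p\in\partial\Omega$, take $f=\varepsilon y^3$ near $\partial\Omega$, with $y$ the new signed distance. This preserves $h$ and $K|_{\partial\Omega}$, but makes $\partial_yK(p)\ne0$. Since $p$ is an isolated critical point of $K|_{\partial\Omega}$, the local maximum moves off $\partial\Omega$.

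In the last two steps, restore $|\Omega|=|\Sigma|/2$ by a small bump supported away from $\partial\Omega$ and $p$. Replacing $\Omega$ by its exterior if necessary, we have $p\in\Omega$. A small disc about $p$ serves as $D$. ∎

Strictly stable domains are local minimizers of perimeter; see [MR], and [CES] for quantitative results. We need the following form, which also charges for small distant components.

**Lemma 6.2.** Let $\Omega$ be strictly stable. There is $c>0$ such that, if $F$ has finite perimeter, $|F\triangle\Omega|<c$ and $t=|F|$, then for all $w>0$,

$$\operatorname{Per}(F)-\Lambda(t)\ge c\min\Big\{w^2,\ \big|(F\triangle\Omega_t)\setminus[\partial\Omega_t]_w\big|^{1/2}\Big\}.$$

*Proof.* By approximation, it suffices to treat smooth $F$. Suppose there is a sequence of counterexamples with $c\to0$. We omit the sequence index.

Then $F\to\Omega$ in $L^1$ and $\limsup\operatorname{Per}(F)\le\operatorname{Per}(\Omega)$. By lower semicontinuity, the length of $\partial F$ outside any fixed neighbourhood of $\partial\Omega$ tends to zero. By slicing, there are $\eta\to0$ such that the inner parallel curves of $\partial\Omega$ at distance $\eta$ lie in $F$, while the outer ones miss $\overline F$.

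Each annulus between these parallel curves therefore contains a component of $\partial F$ that is essential in the annulus. Choose one in each annulus, call their union $\Gamma$, and orient it like $\partial\Omega$. Its length is at least $\operatorname{Per}(\Omega)-o(1)$. So the other components of $\partial F$ have total length $\ell\to0$, and they bound discs of total area $O(\ell^2)$. Off those discs, $F$ agrees with the domain $F'$ near $\Omega$ bounded by $\Gamma$.

Use Fermi coordinates $(s,y)$ about $\partial\Omega_t$, whose curvature we denote by $h$:

$$g=\omega^2ds^2+dy^2,\qquad\omega=1+hy-\tfrac12K(s,0)y^2+O(y^3).$$

Let $M=\max_\Gamma|y|\to0$. By considering the cases $w\le M$ and $w>M$, we see that the minimum in the statement is at most $C(M^2+\ell)$. Hence

$$\operatorname{Per}(F)-\Lambda(t)<o(1)(M^2+\ell). \tag{6.1}$$

Since $|F'|-t=O(\ell^2)$, Stokes' theorem gives

$$\int_\Gamma(y+\tfrac12hy^2)\,ds=O(M^3+\ell^2). \tag{6.2}$$

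Let dots denote derivatives in the arclength $l$ of $\Gamma$. Then $1-\omega\dot s=\frac12\big(\dot y^2+(1-\omega\dot s)^2\big)$. Integrate this identity and use (6.2) to get

$$\operatorname{Per}(F)-\Lambda(t)=\ell+\tfrac12\int_\Gamma\big(\dot y^2+(1-\omega\dot s)^2\big)dl-\tfrac12\int_\Gamma(h^2+K)y^2\,ds+O(M^3+\ell^2).$$

With (6.1), this shows that $M>0$, and that $\ell$ and the first integral are $O(M^2)$. Thus $\dot s\to1$ in $L^2$, and $y/M$ is bounded in $H^1$.

Reparametrize the components of $\Gamma$ at constant speed. A subsequence of $y/M$ converges uniformly and weakly in $H^1$ to a function $f$ on $\partial\Omega$ with $\max|f|=1$. By (6.2), $\int f=0$. Dividing the last display by $M^2$ and using (6.1) gives $\int f'^2-(h^2+K)f^2\le0$. This contradicts strict stability. ∎

Let $T$ be a primitive of $1/\Lambda$. Since $|[\Omega_t]_r|=t+\Lambda r+\frac12\Lambda\Lambda'r^2+O(r^3)$, we have

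$$T(|[\Omega_t]_r|)-T(t)=r+O(r^3). \tag{6.3}$$

The next lemma shows that these collars are almost optimal.

**Lemma 6.3.** Let $X,Y$ be compact sets with $\operatorname{dist}(X,Y)\ge r>0$. Suppose that $X$ and $\Sigma\setminus Y$ are sufficiently $L^1$-close to $\Omega$. Put $x=|X|$ and $y=|\Sigma\setminus Y|$. Then

$$T(y)-T(x)\ge r .$$

Suppose also that $w^2\le r\le w$ and that one of the following holds:

- some $q\in X$ has $[q]_{2w}\cap\Omega_t=\emptyset$ for all $t\in[x,y]$;
- some $q\in Y$ has $[q]_{2w}\subset\Omega_t$ for all $t\in[x,y]$.

Then $T(y)-T(x)\ge r+crw^2$.

*Proof.* For $0<\rho<r$, put $t(\rho)=|[X]_\rho|\in[x,y]$. By the coarea formula, $t$ is absolutely continuous and $t'=\operatorname{Per}([X]_\rho)$. Lemma 6.2 gives $(T\circ t)'\ge1$ almost everywhere.

Under the extra hypothesis, let $r/3<\rho<2r/3$. The ball $[q]_{r/3}$ lies in $[X]_\rho\triangle\Omega_{t(\rho)}$, at distance at least $w$ from $\partial\Omega_{t(\rho)}$. Lemma 6.2 then gives $(T\circ t)'\ge1+cw^2$. Integrate in $\rho$. ∎

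## 7. Proof of Theorem C

Let $g$ be admissible, with families $D_t$ and $\Omega_t$. Fix $\beta>0$ small enough that Lemma 6.3 applies near all members of these families whose areas are within $4\beta$ of $|D|$ and $|\Omega|$, respectively. We also require these $D_t$ to lie in a fixed compact subset of all these $\Omega_t$. Assume $4\pi|d|\le\beta\tau$.

Let $\varepsilon>0$ be a small constant, chosen in Step 3. Put

$$\lambda=\tau^{-1/2}\log\tau,\qquad r=\lambda^{1/3},\qquad w=\beta/N,$$

where $N$ is an odd integer with $|N-\varepsilon\lambda^{-2/9}|\le1$. As $\tau\to\infty$,

$$N\lambda\ll r,\qquad w^2\ll r\ll w .$$

The constants in Steps 1–3 do not depend on $\varepsilon$.

**Step 1: the layers.**

Choose arbitrary integers $0\le i_j\le r/\lambda$ for $1\le j<N$. Put

$$t_j=|D|+jw+i_j\lambda,\qquad O_j=D_{t_j}.$$

Put also $O_0=\emptyset$, $O_N=\Omega_{t_N}$ and $O_{N+1}=\Sigma$, with $t_N$ still to be chosen. Define

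$$S_j=\overline{O_{j+1}}\setminus[O_j]_r,\qquad\nu_j=\frac{\tau|S_j|-1}{4\pi}\qquad(0\le j\le N).$$

The sum $\sum(-1)^j|S_j|$ differs from $2t_N-|\Sigma|$ by at most $3\beta$. By the intermediate value theorem, there is $t_N$ within $3\beta$ of $|\Sigma|/2$ with $\sum(-1)^j\nu_j=d$.

Take $n_j=\lfloor\nu_j\rfloor$. Then decrease one of $n_{N-1},n_N$ by at most $N$ so that $\sum(-1)^jn_j=d$. All $n_j$ are positive, and

$$\tau|S_j|-CN\le4\pi n_j\le\tau|S_j|-1. \tag{7.1}$$

Let $n$ and $m$ be the sums of the $n_j$ over even and odd $j$, respectively. Then $n-m=d$ and $4\pi(n+m)\le V-1$.

**Step 2: the open set.**

Since $D$ is expanding, there is $\delta=cw$ with $\operatorname{dist}(O_j,\Sigma\setminus O_{j+1})\ge10\delta$ for $1\le j<N$. We may also assume that the curves $\partial D_{|D|+(j+1/2)w}$, for $1\le j<N$, are at distance greater than $\delta$ from every $\partial O_i$.

Let $\varrho_j$ be the signed distance to $\partial O_j$, negative inside. Set $\varrho_0=+\infty$ and $\varrho_{N+1}=-\infty$. Put

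$$U_j=\{\varrho_j>-\delta,\ \varrho_{j+1}<\delta\}\qquad(0\le j\le N).$$

Sets $U_j$ of the same parity have disjoint closures.

Let $\mathcal O\subset\mathcal M_n\times\mathcal M_{-m}$ be the open set defined by these conditions:

- $\mathcal K_+$ lies in the union of the even $U_j$, and $u_1$ has $n_j$ zeros in each of them;
- $\mathcal K_-$ lies in the union of the odd $U_j$, and $u_2$ has $n_j$ zeros in each of them.

Apply Lemma 3.4 to the even layers and to the odd layers. It gives $z_0\in\mathcal O$ whose cores are at distance at least $r-C\lambda$. By Lemma 3.2,

$$I(z_0)\le\tau^Ce^{-r\sqrt\tau}\le\tau^{-A}.$$

The same lemma gives a constant $C_1$ such that

$$I(z)\le3I(z_0)\quad\Longrightarrow\quad\operatorname{dist}(\mathcal K_+,\mathcal K_-)\ge r':=r-C_1\lambda. \tag{7.2}$$

**Step 3: $I>3I(z_0)$ on $\partial\mathcal O$.**

Suppose that $z\in\partial\mathcal O$ and $I(z)\le3I(z_0)$. By continuity, $a\le\tau^{-2}$ off the even $U_j$ and $b\le\tau^{-2}$ off the odd $U_j$. The numbers of zeros are still $n_j$.

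By (3.1), $a$ and $b$ have no local maxima away from the zeros. So each core lies in the closures of the corresponding $U_j$. Let $\mathcal K_j$ be its part in $\overline{U_j}$. Since $z\notin\mathcal O$, some $\mathcal K_i$ meets $\partial U_i$. Lemma 3.3 and (7.1) give

$$|\mathcal K_j|\ge|S_j|-\lambda .$$

For $1\le j\le N$, define

$$X_j=\mathcal K_{j-1}\cup\{\varrho_j\le-2\delta\},\qquad Y_j=\mathcal K_j\cup\{\varrho_j\ge2\delta\},$$

$$x_j=|X_j|,\qquad y_j=|\Sigma\setminus Y_j|,\qquad t_j'=|[O_j]_r| .$$

Set $y_0=t_0'=0$ and $x_{N+1}=t_{N+1}=|\Sigma|$.

For $1\le j<N$, we have $X_{j+1}\cup Y_j=\Sigma$ and $X_{j+1}\cap Y_j\supset\mathcal K_j$. Also $X_1\supset\mathcal K_0$ and $Y_N\supset\mathcal K_N$. Hence

$$x_{j+1}-y_j\ge|\mathcal K_j|\ge t_{j+1}-t_j'-\lambda\qquad(0\le j\le N). \tag{7.3}$$

By (7.2), $\operatorname{dist}(X_j,Y_j)\ge r'$. Both $X_j$ and $\Sigma\setminus Y_j$ differ from $O_j$ by sets of area $O(w)$. Let $T_j$ be the function $T$ of the family containing $O_j$. Lemma 6.3 gives

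$$e_j:=T_j(y_j)-T_j(x_j)-r'\ge0 .$$

Since $r^3=\lambda$, (6.3) gives $T_j(t_j')-T_j(t_j)=r'+O(\lambda)$. Subtract and use the mean value theorem. All four arguments lie within $O(w)$ of each other, so

$$y_j-t_j'\ge\theta_j(x_j-t_j)+ce_j-C\lambda,\qquad\theta_j=1+O(w).$$

Put $s_j=x_j-t_j$. Together with (7.3), this gives

$$s_1\ge-\lambda,\qquad s_{j+1}\ge\theta_js_j+ce_j-C\lambda,\qquad s_{N+1}=0 .$$

Since $Nw=\beta$, products of consecutive $\theta_j$ are bounded above and below by positive constants. Iterating forwards gives $s_j\ge-CN\lambda$. Iterating backwards gives $s_j\le CN\lambda$. The recursion then yields

$$e_j\le CN\lambda\qquad(1\le j\le N). \tag{7.4}$$

In particular, $[x_j,y_j]$ lies within $Cr$ of $t_j$. So every member of the $j$th family with area in $[x_j,y_j]$ agrees with $O_j$ outside $\{|\varrho_j|<\delta/3\}$.

Now take a point of $\mathcal K_i\cap\partial U_i$. For some $j$, it is either a point of $X_j$ with $\varrho_j=\delta$ or a point of $Y_j$ with $\varrho_j=-\delta$. The second part of Lemma 6.3 applies, with $r'$ and $\delta/3$ in place of $r$ and $w$. It gives $e_j\ge crw^2$.

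With (7.4), this implies $N^3\lambda^{2/3}\ge c\beta^2$. But $N^3\lambda^{2/3}\to\varepsilon^3$. Choosing $\varepsilon$ small gives a contradiction.

**Step 4: counting.**

Proposition 4.1 now gives a nonminimal solution of degree $d$ for each choice of $(i_1,\dots,i_{N-1})$. We show that these solutions are gauge inequivalent.

For $0\le j\le N-2$, the domain $D_{|D|+(j+3/2)w}$ does not depend on the choice. Its boundary misses every $U_i$ with $i\equiv j\pmod2$. Integrate $B^+$ over it if $j$ is even, and $B^-$ if $j$ is odd. By (4.1) and Lemma 3.3, the result is

$$2\pi(n_j+n_{j-2}+\cdots)+O(1/\tau).$$

So the magnetic field determines $n_0,\dots,n_{N-2}$.

If two choices first differ at the index $j$, their areas $|S_{j-1}|$ differ by at least $\lambda\gg1/\tau$. Their values of $n_{j-1}$ therefore differ, and the two solutions are not gauge equivalent. Hence, for large $\tau$,

$$\mathcal N(\tau,d)\ge(r/\lambda)^{N-1}\ge\exp\big(c\,\tau^{1/9}(\log\tau)^{7/9}\big)\ge\exp(\tau^{1/9}).$$

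Together with Lemma 6.1, this proves Theorem C. ∎
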